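\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{pro}{Property}

\newenvironment{proof}[1]{\begin{trivlist} \item[] {\em Proof of #1:}}{\hfill $\Box$\end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Err}{\mathrm{Error}}

\title{The torsion function of long convex domains via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck showed that the torsion function of a long convex planar domain is close to a parabola on each cross-section, and deduced sharp Hessian bounds near its maximum for a class of such domains. We give short proofs of both theorems. The approximation follows from the maximum principle and an explicit harmonic barrier, without Green's functions or $L^p$ theory, and it holds on every cross-section, up to the boundary, with numerical constants. The Hessian bounds reduce to a lower bound for a single second derivative.
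\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded convex domain, and let $v\in C^\infty(\Om)\cap C(\overline{\Om})$ be its torsion function, defined by
\begin{align*}
\Delta v=-1 \quad\text{in }\Om, \qquad v=0 \quad\text{on }\pa\Om .
\end{align*}
By a theorem of Makar-Limanov \cite{ML}, $\sqrt v$ is concave. In \cite{Be}, Beck proved two quantitative theorems about $v$ whose constants do not deteriorate as $\Om$ becomes long. The first approximates $v$ by an explicit function, and the second gives the size of the Hessian of $v$ near its maximum. The purpose of this paper is to prove both by elementary means.

We use the normalisation of \cite{Be}. Place $\Om$ so that a narrowest strip containing it is $\R\times(0,1)$. Then
\begin{align*}
\Om=\{(x,y): a<x<b,\ f_1(x)<y<f_2(x)\},
\end{align*}
where $f_1,f_2:[a,b]\to[0,1]$ are continuous, $f_1$ is convex, $f_2$ is concave, and the height $h=f_2-f_1$ has maximum $1$. We fix a point $\bar x$ with $h(\bar x)=1$, so that $f_1(\bar x)=0$ and $f_2(\bar x)=1$, and we put $d(x)=\min\{x-a,b-x\}$.

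\subsection{An approximation on each cross-section}

The torsion function of an infinite strip is a parabola. Placing this parabola on each vertical cross-section of $\Om$ gives
\begin{align*}
v_1(x,y)=\tfrac12\,(y-f_1(x))(f_2(x)-y).
\end{align*}
For constants $c_1,C_1>0$, the accuracy of this approximation is measured by
\begin{align*}
\Err(\tx)=C_1e^{-c_1d(\tx)}+C_1\sup_{|x-\tx|\le\frac34 d(\tx)}e^{-c_1|x-\tx|}\,|h(x)-h(\tx)| .
\end{align*}

\begin{thm}\label{thm:approx}
Take $c_1=\frac34$ and $C_1=12$. For all $\tx\in[a,b]$ and $f_1(\tx)<y<f_2(\tx)$,
\begin{align}\label{eqn:approx}
|v(\tx,y)-v_1(\tx,y)|\le \Err(\tx), \qquad |\pa_xv(\tx,y)|\le \Err(\tx).
\end{align}
\end{thm}

This contains Theorem 1.1 in \cite{Be}, which asserts \eqref{eqn:approx} in the range
\begin{align}\label{eqn:range}
h(\tx)\ge\tfrac12, \qquad f_1(\tx)+c^*\le y\le f_2(\tx)-c^*,
\end{align}
with $c_1$ and $C_1$ depending on $c^*>0$. We prove Theorem \ref{thm:approx} in Section \ref{sec:approx}.

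\subsection{The Hessian near the maximum}

Let $v$ attain its maximum at $(x^*,y^*)$. By Theorem 1 of Steinerberger \cite{St}, the eccentricity of the level sets near this point is at most exponential in the diameter of $\Om$. Beck found its exact order under the following hypothesis, which has parameters $M>2$ and $\delta>0$.

\begin{pro}\label{pro:max}
There are $x_\pm\in[a,b]$ with $\bar x-M\le x_-\le\bar x\le x_+\le\bar x+M$ and $h(x_\pm)=1-2\delta$, such that $\Err\le\frac1{100}\delta$ throughout $[x_-,x_+]$.
\end{pro}

\begin{rem}\label{rem:constants}
This property involves $c_1$ and $C_1$, whose values are not specified in \cite{Be}. To cover every choice, we fix any $c^*\in(0,\frac12)$, and let $c_1,C_1$ in Property \ref{pro:max} be any constants for which \eqref{eqn:approx} holds in the range \eqref{eqn:range}. Theorem \ref{thm:approx} provides one such pair.
\end{rem}

\begin{thm}[Theorem 1.2 in \cite{Be}]\label{thm:hess}
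For each $M>2$ there are positive constants $\delta_0$, $c_1^*$, $C_1^*$, independent of $\Om$, such that if Property \ref{pro:max} holds with $\delta\le\delta_0$, then
\begin{align*}
\frac1{C_1^*}\max\{n_2^2,\delta\}\le-\pa_n^2v\le C_1^*\max\{n_2^2,\delta\} \qquad\text{in } B_{c_1^*}(x^*,y^*)
\end{align*}
for every unit vector $n=(n_1,n_2)$.
\end{thm}

We prove this in Section \ref{sec:hess}, with explicit constants and a radius $c_1^*$ independent of $M$.

\subsection{Comparison with earlier arguments}

The only earlier proofs of these theorems that we know are those in \cite{Be}. There, \eqref{eqn:approx} is obtained by transplanting the Green's function of a rectangle to $\Om$. The kernel is analysed by Poisson summation, the error terms are controlled by $L^p$ elliptic estimates and the trace theorem, and a Green's function bound of Grieser and Jerison is used to return to pointwise estimates. For thin domains with a fixed smooth profile, Borisov and Freitas \cite{BF} give asymptotic expansions of $v$, and Li, Xie, Yang and Yao \cite[Section 2]{LXYY} apply the maximum principle to $v-v_1$. The latter argument needs bounds on $f_1''$ and $f_2''$, which convexity does not supply.

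We instead subtract from $v$ the parabola $v_1(\tx,\cdot)$ of \emph{one fixed} cross-section. The difference is harmonic in all of $\Om$, so only its boundary values need to be estimated. The increments $v(x+t,y)-v(x,y)$ are harmonic too, and the same barrier handles them. The tools are classical: the barrier is the Phragm\'en--Lindel\"of comparison function for a strip, and comparing a solution with its translates is a standard way to bound its gradient. Lemmas \ref{lem:graphs} and \ref{lem:boundary} below are finite difference counterparts of the boundary inequalities $|f_i'|\le|h'|$ and $|\pa_xv|\le C|h'|$ in Lemma 3.4 of \cite{Be} and its proof.

For Theorem \ref{thm:hess}, the idea of combining the concavity of $\sqrt v$ with Harnack's inequality is Beck's. He applies it in every direction $n$, which requires John ellipses, a study of the level sets at two scales, and a division into cases. We need it only for $n=(1,0)$. Since $\pa_xv$ is harmonic and $O(\delta)$, the mixed derivative $\pa_x\pa_yv$ is also $O(\delta)$, and the other directions then follow from $\Delta v=-1$.

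No result of \cite{Be} is used below. We do not revisit the applications to the first Dirichlet eigenfunction in Section 2 of that paper.

\section{The approximation of $v$ by $v_1$}\label{sec:approx}

Fix $\tx\in[a,b]$, and set
\begin{align*}
E=\max\Big\{e^{-d(\tx)},\ \sup_{x\in[a,b]}e^{-|x-\tx|}|h(x)-h(\tx)|\Big\}, \qquad W(x)=Ee^{|x-\tx|}.
\end{align*}
We prove Theorem \ref{thm:approx} in the following form.

\begin{thm}\label{thm:approx1}
For $f_1(\tx)<y<f_2(\tx)$ we have $|v(\tx,y)-v_1(\tx,y)|\le3E$ and $|\pa_xv(\tx,y)|\le12E$.
\end{thm}

Since $0\le h\le1$, the points with $|x-\tx|>\frac34d(\tx)$ contribute at most $e^{-3d(\tx)/4}$ to the supremum in $E$. Hence $12E\le\Err(\tx)$ for $c_1=\frac34$, $C_1=12$, and Theorem \ref{thm:approx} follows from Theorem \ref{thm:approx1}.

Directly from its definition, the weight $W$ satisfies
\begin{align}\label{eqn:W}
|h(x)-h(\tx)|\le W(x), \qquad W(a),W(b)\ge1, \qquad W(x+t)\le e^{|t|}W(x).
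\end{align}
Also, comparing $v$ with the torsion function of $\R\times(0,1)$ by the maximum principle gives
\begin{align}\label{eqn:strip}
0\le v(x,y)\le\tfrac12y(1-y)=\tfrac18-\tfrac12\left(y-\tfrac12\right)^2 .
\end{align}
Both estimates in Theorem \ref{thm:approx1} will come from the next lemma.

\begin{lem}\label{lem:barrier}
Let $U\subset\Om$ be open, and let $u\in C(\overline U)$ be harmonic in $U$, with $|u(x,y)|\le W(x)$ on $\pa U$. Then $|u(\tx,y)|\le3E$ whenever $(\tx,y)\in\overline U$.
\end{lem}
\begin{proof}{Lemma \ref{lem:barrier}}
The function $H(x,y)=3E\cosh(x-\tx)\cos(y-\frac12)$ is harmonic. For $0\le y\le1$ we have $\cos(y-\frac12)\ge\frac78$, so $H\ge W$. The maximum principle gives $|u|\le H$ on $\overline U$, and $H(\tx,y)\le3E$.
\end{proof}

The following two lemmas supply the boundary values.

\begin{lem}\label{lem:graphs}
For $x\in[a,b]$ and $i=1,2$, we have $|f_i(x)-f_i(\tx)|\le2W(x)$.
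\end{lem}
\begin{proof}{Lemma \ref{lem:graphs}}
The functions $g_1=f_1$ and $g_2=1-f_2$ are convex, non-negative, and zero at $\bar x$. So both are non-increasing on $[a,\bar x]$ and non-decreasing on $[\bar x,b]$. Their sum is $1-h$. If $x$ and $\tx$ lie on the same side of $\bar x$, it follows that $|g_i(x)-g_i(\tx)|\le|h(x)-h(\tx)|\le W(x)$. If $\bar x$ lies between them, then \eqref{eqn:W} gives $1-h(\tx)\le W(\bar x)\le W(x)$, and hence $1-h(x)\le2W(x)$. In this case $g_i(x)$ and $g_i(\tx)$ both lie in $[0,2W(x)]$.
\end{proof}

\begin{lem}\label{lem:boundary}
If $(x_0,y_0)\in\pa\Om$ and $(x_0+t,y_0)\in\overline\Om$, then $v(x_0+t,y_0)\le4|t|\,W(x_0)$.
\end{lem}
\begin{proof}{Lemma \ref{lem:boundary}}
Take a supporting line of $\Om$ at $(x_0,y_0)$, with inward unit normal $(\nu_1,\nu_2)$, and let $s=\nu_1(x-x_0)+\nu_2(y-y_0)$, so that $s\ge0$ on $\overline\Om$. The function $\frac12s(1-s)-v$ is harmonic in $\Om\cap\{s<\frac12\}$. It is non-negative on the boundary of this set, because $v=0$ on $\pa\Om$ and $v\le\frac18$ by \eqref{eqn:strip}. Hence $v\le\frac12s$ where $s<\frac12$, and this is trivially true where $s\ge\frac12$. In particular $v(x_0+t,y_0)\le\frac12|t||\nu_1|$, and it remains to show that $|\nu_1|\le8W(x_0)$.

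If $d(x_0)<1$, then $W(x_0)\ge e^{-1}$ by \eqref{eqn:W}, and we are done. Otherwise $y_0=f_i(x_0)$ for some $i$, and the slope $m$ of the supporting line lies between $f_i(x_0)-f_i(x_0-1)$ and $f_i(x_0+1)-f_i(x_0)$. By Lemma \ref{lem:graphs} and \eqref{eqn:W}, $|\nu_1|\le|m|\le2(1+e)W(x_0)\le8W(x_0)$.
\end{proof}

\begin{proof}{Theorem \ref{thm:approx1}}
Let $p(y)=v_1(\tx,y)$. Since $p''=-1$, the function $v-p$ is harmonic in $\Om$, and it equals $-p$ on $\pa\Om$. For $0\le y\le1$ and $i=1,2$,
\begin{align*}
|p(y)|\le\tfrac12|y-f_i(\tx)|\le\tfrac12 .
\end{align*}
Thus $|p|\le W$ on the graphs $y=f_i(x)$ by Lemma \ref{lem:graphs}, and on any vertical sides of $\Om$ by \eqref{eqn:W}. Lemma \ref{lem:barrier} gives the first estimate.

For the second, let $t>0$. The function $u_t(x,y)=v(x+t,y)-v(x,y)$ is harmonic in $U_t=\Om\cap(\Om-(t,0))$. If $(x,y)\in\pa U_t$, then $(x,y)$ and $(x+t,y)$ both lie in $\overline\Om$, and at least one lies on $\pa\Om$. So $|u_t|\le4te^tW$ on $\pa U_t$, by Lemma \ref{lem:boundary} and \eqref{eqn:W}. A given point $(\tx,y)\in\Om$ belongs to $U_t$ for small $t$, and Lemma \ref{lem:barrier} then gives
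\begin{align*}
|v(\tx+t,y)-v(\tx,y)|\le12\,te^tE .
\end{align*}
Divide by $t$ and let $t\to0$. Finally, if $\tx\in\{a,b\}$, then Lemma \ref{lem:boundary} itself bounds the one-sided derivative $|\pa_xv(\tx,y)|$ by $4E$.
\end{proof}

\section{The second derivatives of $v$ near its maximum}\label{sec:hess}

With $c^*$ as in Remark \ref{rem:constants}, put
\begin{align*}
r=\tfrac14\left(\tfrac12-c^*\right)<\tfrac18, \qquad \kappa=\frac{e^{-4M/r}}{16M^2}.
\end{align*}
Throughout this section we assume that Property \ref{pro:max} holds with $\delta\le\delta_0:=\kappa r^2$. In particular $\delta<r^2$ and $\delta<10^{-3}$. We work in the rectangles
\begin{align*}
R=[x_-,x_+]\times\left[\tfrac12-2r,\tfrac12+2r\right], \qquad R'=[x_-+1,x_+-1]\times\left[\tfrac12-r,\tfrac12+r\right].
\end{align*}
The next statement implies Theorem \ref{thm:hess}, with $c_1^*=r/2$ and $C_1^*=2/\kappa$.

\begin{thm}\label{thm:hess1}
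The disc $B_{r/2}(x^*,y^*)$ is contained in $R'$, and for every unit vector $n=(n_1,n_2)$,
\begin{align*}
\tfrac12\left(n_2^2+\kappa\delta\right)\le-\pa_n^2v\le\tfrac32\left(n_2^2+\frac{\delta}{25r}\right) \qquad\text{in } R'.
\end{align*}
\end{thm}

We use two classical facts.

\begin{prop}[Makar-Limanov \cite{ML}; see also Kennington \cite{Ke}]\label{prop:ML}
On any bounded convex planar domain, $\sqrt v$ is concave. In particular, the superlevel sets of $v$ are convex, and $2v\,\pa_x^2v\le(\pa_xv)^2$.
\end{prop}

\begin{prop}[Harnack's inequality, differential form]\label{prop:Harnack}
If $F\ge0$ is harmonic in an open disc $B_r(z)$, then $|\nabla F(z)|\le\frac2rF(z)$.
\end{prop}

The second is immediate from the mean value property and the identity $\nabla F(z)=\frac1{\pi\rho}\int_{|\omega|=1}F(z+\rho\omega)\,\omega\,\mathrm{d}\omega$ for $\rho<r$.

By concavity, $h\ge1-2\delta$ on $[x_-,x_+]$, so $f_1\le2\delta$ and $f_2\ge1-2\delta$ there. As $\frac12-2r=c^*+2r\geq c^*+2\delta$, every point of $R$ is in the range \eqref{eqn:range}. Therefore \eqref{eqn:approx} and Property \ref{pro:max} give
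\begin{align}\label{eqn:R}
|v-v_1|\le\tfrac1{100}\delta, \qquad |\pa_xv|\le\tfrac1{100}\delta \qquad\text{in } R.
\end{align}
We first locate the maximum, and then estimate $\pa_x^2v$.

\begin{lem}\label{lem:location}
We have $x_-+2<\bar x<x_++(-2)$, and
\begin{align}\label{eqn:drop}
v(x,y)\le v(\bar x,\tfrac12)-\tfrac14\delta \qquad\text{if } (x,y)\in R \text{ and } \min\{x-x_-,\,x_+-x\}\le2.
\end{align}
Moreover, $B_{r/2}(x^*,y^*)\subset R'$.
\end{lem}
\begin{proof}{Lemma \ref{lem:location}}
We have $v_1(\bar x,\frac12)=\frac18$ and $v_1(x_\pm,y)\le\frac18(1-2\delta)^2$. So \eqref{eqn:R} gives $v(\bar x,\frac12)\ge\frac18-\frac1{100}\delta$, while at the points in \eqref{eqn:drop} it gives
\begin{align*}
v(x,y)\le\tfrac18(1-2\delta)^2+\tfrac1{100}\delta+\tfrac2{100}\delta\le\tfrac18-\tfrac25\delta .
\end{align*}
This proves \eqref{eqn:drop}, and the bounds on $\bar x$ follow.

The set $S=\{v\ge v(\bar x,\frac12)\}$ is convex, and contains both $(\bar x,\frac12)$ and $(x^*,y^*)$. By \eqref{eqn:strip}, its points satisfy $|y-\frac12|\le\sqrt{\delta/50}\le r/2$. By \eqref{eqn:drop}, $S$ therefore misses the lines $x=x_-+2$ and $x=x_+-2$, and so it lies between them. Thus $x_-+2<x^*<x_+-2$ and $|y^*-\frac12|\le r/2$.
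\end{proof}

\begin{lem}\label{lem:xx}
In $R'$ we have $|\nabla\pa_xv|\le\dfrac{\delta}{25r}$ and $-\pa_x^2v\ge\kappa\delta$.
\end{lem}
\begin{proof}{Lemma \ref{lem:xx}}
Every open disc of radius $r$ centred in $R'$ lies in the interior of $R$. By \eqref{eqn:R}, the harmonic function $\pa_xv+\frac1{100}\delta$ takes values in $[0,\frac1{50}\delta]$ there. Proposition \ref{prop:Harnack} gives the first bound.

Since $\frac14\le y\le\frac34$ in $R$, \eqref{eqn:R} also gives $v\ge\frac12(\frac14-2\delta)^2-\frac1{100}\delta\ge\frac1{50}$. By Proposition \ref{prop:ML}, $\pa_x^2v\le25(\pa_xv)^2<\delta^2$ in the interior of $R$. Hence the harmonic function
\begin{align*}
F=\delta^2-\pa_x^2v
\end{align*}
is positive there, and Proposition \ref{prop:Harnack} shows that $|\nabla\log F|\le2/r$ in $R'$.

By Lemma \ref{lem:location}, the restriction of $v(\cdot,\frac12)$ to $[x_-+1,x_+-1]$ has an interior maximum, which exceeds its endpoint values by at least $\frac14\delta$. The interval has length less than $2M$. Taylor's theorem at this maximum therefore gives a point $(\xi,\frac12)\in R'$ with
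\begin{align*}
F(\xi,\tfrac12)\ge-\pa_x^2v(\xi,\tfrac12)\ge\frac{\delta}{8M^2}.
\end{align*}
As $R'$ is convex and has diameter at most $2M$, we conclude that $F\ge e^{-4M/r}\delta/(8M^2)=2\kappa\delta$ throughout $R'$. Since $\delta\le\kappa$, the second bound follows.
\end{proof}

\begin{proof}{Theorem \ref{thm:hess1}}
The inclusion is part of Lemma \ref{lem:location}. Using $\pa_y^2v=-1-\pa_x^2v$ and $n_1^2=1-n_2^2$, we can write
\begin{align*}
-\pa_n^2v=\left(n_2^2-\pa_x^2v\right)+2n_2\left(n_2\,\pa_x^2v-n_1\,\pa_x\pa_yv\right).
\end{align*}
By Lemma \ref{lem:xx} and $\delta\le\kappa r^2$, the absolute value of the last term in $R'$ is at most
\begin{align*}
2|n_2|\,|\nabla\pa_xv|\le\tfrac12n_2^2+2|\nabla\pa_xv|^2\le\tfrac12\left(n_2^2+\kappa\delta\right)\le\tfrac12\left(n_2^2-\pa_x^2v\right).
\end{align*}
So $-\pa_n^2v$ lies between $\frac12$ and $\frac32$ times $n_2^2-\pa_x^2v$. Since $\kappa\delta\le-\pa_x^2v\le\delta/(25r)$ by Lemma \ref{lem:xx}, the theorem follows.
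\end{proof}

\end{document}
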